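\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\nn}{\mathbf n}
\newcommand{\dist}{\mathfrak d}
\newcommand{\Ltw}{\mathcal L_{\rm tw}}
\newcommand{\Stw}{S_{\rm tw}}
\newcommand{\Ptw}{P_{\rm tw}}
\newcommand{\slope}{\operatorname{sl}}

\title{Metastability of Planar Travelling Waves in Stochastic Reaction-Diffusion Systems, Uniformly in the Transverse Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study spectrally stable planar waves with nonzero speed in reaction-diffusion systems that are forced by translation invariant multiplicative noise of strength $\sigma$. On a cylinder of fixed width such waves are known to persist for times of order $\exp(\mu/\sigma^2)$, with constants that degenerate as the width grows. Using a local phase, we obtain the same exit estimate with constants that do not depend on the width, for all widths up to $\exp(\mu/\sigma)$. On the full space $\R^d$, $d\ge2$, we obtain persistence for times $\exp(\mu/\sigma)$ in windows of size $\exp(\mu/\sigma^2)$, without localising the noise. The system need not have a comparison principle. Instead, we construct convex functionals on the space of wave profiles, which force the front to obey Huygens' principle up to a controlled error.
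\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns planar waves $\Phi(x-ct)$ in the stochastic reaction-diffusion system
\begin{equation}\label{eq:u}
\dd u=[\Delta u+f(u)+\sigma^2h(u)]\,\dd t+\sigma g(u)\,\dd W_t .
\end{equation}
Here $u(x,y,t)\in\R^n$, and $(x,y)$ ranges over the cylinder $\mathcal D_L=\R\times(\R/L\mathbb Z)^{d-1}$ or over $\R\times\R^{d-1}$, with $d\ge2$. The noise is white in time and coloured in space, and $h$ allows for an It\^o--Stratonovich correction. Our main interest is in translation invariant noise, which acts with equal strength on every part of the front. We ask how long the wave survives when the front is very wide.

\paragraph{Deterministic setting}
For $\sigma=0$, Kapitula \cite{Kap} showed that a spectral gap for the one-dimensional wave implies stability of the planar wave against localised perturbations. De Rijk and van Winden \cite{RW} recently treated perturbations that are merely small in the supremum norm, for general diffusion matrices. They proved that the local displacement of the front is governed to leading order by
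\begin{equation}\label{eq:vHJ}
\partial_tw=\Delta_yw+\tfrac c2|\nabla_yw|^2 ,
\end{equation}
as was known before for scalar equations \cite{RR}.

\paragraph{The size of the torus}
Building on \cite{HH}, van den Bosch and Hupkes \cite{BH1} proved that the first time $t_{\rm st}$ at which the squared $H^k(\mathcal D_L)$-distance from $u$ to a rigidly shifted wave exceeds $\eta$ satisfies
\begin{equation}\label{eq:old}
\mathbb P(t_{\rm st}<T)\le 2T\exp(-\mu\eta/\sigma^2).
\end{equation}
Their exit time also monitors a time integral of the $H^{k+1}$-norm. Corrections to the speed and shape were subsequently obtained in \cite{BHH}. In these results $L$ is fixed, and the constants depend on it. Indeed, the proof relies on the transverse spectral gap, which is of order $L^{-2}$, while the noise injects energy at a rate of order $\sigma^2L^{d-1}$.

The same authors considered $\R^d$ in \cite{BH2}, for noise that is localised in $y$. They keep $u$ close to $\Phi(x-ct)$ in $H^k(\R^d)$, for times that are polynomial in $1/\sigma$ if $d\le4$ (at most $\sigma^{-4/3}$ if $d=2$) and exponential if $d\ge5$. Noise that acts along the entire front is not covered. Under such noise the front is expected to roughen like a solution to the KPZ equation \cite{KPZ}, and hence to leave the vicinity of every rigid translate of $\Phi$. What can persist is its local shape.

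\paragraph{Main result}
We therefore measure the distance to the wave on strips of unit radius, and allow each strip its own phase. We write
\begin{equation}\label{eq:dist}
\|v\|_{j,y}=\|v\|_{H^j(\R\times B_1(y))},\qquad
\dist(u)=\sup_{y}\inf_{\gamma\in\R}\|u-T_\gamma\Phi\|_{k,y},
\end{equation}
where $T_\gamma$ is the shift $[T_\gamma v](x)=v(x-\gamma)$. From now on the exit time is
\begin{equation}
t_{\rm st}(\eta)=\inf\{t\ge0:\dist(u(t))^2\ge\eta\}.
\end{equation}
Up to this time $u$ is uniformly close to $\Phi(x-\vt(y,t))$ for a phase $\vt$ with a small gradient. The oscillation of $\vt$ may be large.

\begin{theorem}[Interpretation of Theorems \ref{thm:main} and \ref{thm:Rd}]\label{thm:rough}
Let the wave be spectrally stable with $c\neq0$. There is a constant $\mu>0$, independent of $L$, so that the following holds for all small $\eta>0$.
\begin{enumerate}[\rm(i)]
\item If $1\le L\le\exp(\mu\sqrt\eta/\sigma)$ and $\dist(u(0))^2\le\mu\eta$, then \eqref{eq:old} holds for every $T\ge1$.
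\item On $\R^d$, with probability at least $1-2\exp(-\mu\eta/\sigma^2)$, a solution that starts near $\Phi$ stays $\sqrt\eta$-close to a front of slope at most $\sqrt\eta$ for $t\le\exp(\mu\sqrt\eta/\sigma)$ and $|x|,|y|\le\exp(\mu\eta/\sigma^2)$.
\end{enumerate}
\end{theorem}

For fixed $L$ we also recover the estimate with a rigid phase; see Remark \ref{rem:rigid}. We are not aware of earlier results on exponential time scales that allow the forced part of the front to be exponentially wide.

\paragraph{Growth of the slope}
Suppose that the phase has slope at most $\rho$. If the quadratic term in \eqref{eq:vHJ} is treated as a perturbation, it contributes $\rho^2\sqrt T$ to the slope, and control is lost at $T\sim\rho^{-2}$. We use this term as the stabilising mechanism. The guiding idea is due to Khanin, Khmelev and Sobolevski\u{\i} \cite{KKS}: in an inviscid convex Hamilton--Jacobi equation with bounded forcing, velocities gain only a bounded amount on each dyadic scale, and so grow logarithmically. Here the corresponding gain is of order $\sigma$ per scale. This explains the condition $\sigma\log\min\{L,T\}\ll\sqrt\eta$ that appears in our results.

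\paragraph{Convex functionals}
Equation \eqref{eq:vHJ} is too inaccurate to run this argument, since its errors depend on the slope and would add up over the scales. We need the exact large-scale law, by which the front moves with normal speed $c$. Such laws can be derived by local comparison with planar waves \cite{BS}, but \eqref{eq:u} is not order preserving. Our substitute is a pair of convex functions $e^{AF_\pm}$ on the space of one-dimensional profiles, where $F_\pm$ equals plus or minus the phase, up to a quadratic correction. Along every family of parallel lines that is almost normal to the front, they generate scalar subsolutions to a stochastic heat equation. This can be seen as an infinite-dimensional version of the convexity argument behind the invariant regions of \cite{CCS,Wei}.

Several other tools are borrowed. The local phase goes back to \cite{Kap}, the use of the Cole--Hopf transform for fronts can be found in \cite{RW,RR}, and restarting the phase after bounded time intervals is a device from \cite{Mac,Win}.

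\paragraph{Scope}
As in the proofs of \cite{BH1,BH2}, the diffusion matrix is the identity, and our convexity argument uses this. We take $k>d/2+1$ as in \cite{BH2}, whereas \cite{BH1} allows $k>d/2$, and also $k=1$ if $d\le4$. For standing waves we only reach $L\le\eta^{-1/2}$. We do not know whether $L$ and $T$ can simultaneously be of order $\exp(\mu\eta/\sigma^2)$.

\paragraph{Organisation}
In \S\ref{sec:main} we list our assumptions and reduce the main theorem to four propositions. The convex functionals are built in \S\ref{sec:convex}. We describe the perturbation on bounded time intervals in \S\ref{sec:pert}, compare the front with tilted waves in \S\ref{sec:tilt}, and bound its slope in \S\ref{sec:stab}. The full space is treated in \S\ref{sec:Rd}.

\section{Main results}\label{sec:main}
We fix $d\ge2$ and an integer $k>d/2+1$, so that $H^k$ embeds into $C_b^1$ on strips. Functions on $\mathcal D_L$ are identified with their periodic extensions. We write $\langle\cdot,\cdot\rangle$ for the $L^2(\R;\R^n)$-pairing and $G_t$ for the heat kernel on $\R^{d-1}$. Constants $K$ may change from line to line. They can depend on $d$, $k$, $f$, $g$, $h$, the wave, and the constant $K_W$ below, but never on $L$, $T$, $\sigma$, $\eta$ or $\mu$. Further dependencies are shown as subscripts.

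\subsection{Deterministic setup}
The following conditions are implied by those of \cite{BH1} in the Lipschitz case.
\begin{itemize}
\item[(Hf)] The functions $f\in C^{k+2}(\R^n;\R^n)$, $g\in C^k(\R^n;\R^{n\times n_W})$ and $h\in C^k(\R^n;\R^n)$ vanish at two states $u_\pm$, which may coincide. The derivatives of $f$ of orders $0,\ldots,k+1$ and those of $g$ and $h$ of orders $0,\ldots,k$ are globally Lipschitz.
\item[(HTw)] The nonconstant profile $\Phi$ solves $\Phi''+c\Phi'+f(\Phi)=0$, and $(\Phi,\Phi')\to(u_\pm,0)$ at an exponential rate as $x\to\pm\infty$.
\item[(HS)] Zero is an algebraically simple eigenvalue of $\Ltw=\partial_x^2+c\partial_x+Df(\Phi)$ on $L^2(\R;\R^n)$. The rest of the spectrum lies in $\{\operatorname{Re}\lambda\le-2\beta_{\rm tw}\}$ for some $\beta_{\rm tw}>0$.
\end{itemize}
Let $\psi$ span the kernel of the adjoint of $\Ltw$, with $\langle\Phi',\psi\rangle=1$, and write $\Ptw=\langle\cdot,\psi\rangle\Phi'$ and $\Stw(t)=e^{t\Ltw}$. We recall from \cite[\S2.1, \S3.1]{BH1} that $\Phi'$, $\psi$ and their first $k+2$ derivatives decay exponentially, and that
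\begin{equation}\label{eq:decay}
\|\Stw(t)-\Ptw\|_{H^j(\R)\to H^j(\R)}\le Ke^{-\beta_{\rm tw}t},\qquad0\le j\le k.
\end{equation}
Since $\Phi$ is nonconstant and has limits at $\pm\infty$, we also have
\begin{equation}\label{eq:sep}
\min\{1,|\gamma|\}\le K\|T_\gamma\Phi-\Phi\|\quad\text{in both $L^2(\R)$ and $L^\infty(\R)$}.
\end{equation}

\subsection{Stochastic setup}
Let $(\beta_j)$ be independent standard Brownian motions, and let $\mathcal D$ be $\mathcal D_L$ or $\R^d$.
\begin{itemize}
\item[(HW)] We have $W_t=\sum_je_j\beta_j(t)$ with $e_j\in C^k(\mathcal D;\R^{n_W})$. For all $|\alpha|\le k$, $\mathbf x\in\mathcal D$ and $v\in L^2(\mathcal D)$,
\[
\sum_j|\partial^\alpha e_j(\mathbf x)|^2\le K_W,\qquad\sum_j\langle v,e_j\rangle_{L^2(\mathcal D)}^2\le K_W\|v\|^2_{L^2(\mathcal D)}.
\]
\end{itemize}
This includes the translation invariant noise of \cite{BH1}, which has covariance operator $Qv=q*v$. Indeed, let $(e_j)$ be the image under $\sqrt Q$ of an orthonormal basis. The first sum then equals $(-1)^{|\alpha|}\operatorname{tr}\partial^{2\alpha}q(0)$, and the second is at most $\|q\|_{L^1}\|v\|_{L^2}^2$. In particular, a Schwartz covariance on $\R^d$ and its periodisations satisfy (HW) with one constant $K_W$ for all $L\ge1$.

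Consider a deterministic $u(0)\in\Phi+H^k(\mathcal D_L)$. By \cite[\S5]{BH1}, there is a unique solution with $u-\Phi\in C([0,\infty);L^2)$, and a maximal stopping time $\tau_\infty>0$ such that
\begin{equation}\label{eq:reg}
u-\Phi\in C([0,t];H^k)\cap L^2([0,t];H^{k+1}),\qquad t<\tau_\infty.
\end{equation}
The coefficients are Lipschitz on bounded subsets of $H^k$, so the $H^k$-norm blows up if $\tau_\infty<\infty$. This cannot happen while $\dist(u)$ is small. Indeed, on bounded time intervals the path of $u-\Phi$ is compact in $L^2$, which confines the near-optimal phases in \eqref{eq:dist} to a bounded set. Hence $t_{\rm st}(\eta)\wedge T<\tau_\infty$ for small $\eta$.

We use two standard tail bounds. First, a continuous local martingale with $M_0=0$ and $\langle M\rangle\le\varsigma^2$ satisfies
\begin{equation}\label{eq:mart}
\mathbb P(\sup M\ge\lambda)\le\exp(-\lambda^2/2\varsigma^2).
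\end{equation}
Second, let $X$ be a random field on a unit cube in $\R^d$ with $\mathbb P(|X(a)|>\lambda)\le2e^{-\lambda^2/\varsigma^2}$ and $\mathbb P(|X(a)-X(a')|>\lambda)\le2e^{-\lambda^2/(\varsigma^2|a-a'|)}$. By chaining \cite[Thm.~3.2]{Dir}, its continuous version satisfies
\begin{equation}\label{eq:chain}
\mathbb P(\sup|X|>\lambda)\le K\exp(-\lambda^2/K\varsigma^2).
\end{equation}

\subsection{Overview}
\paragraph{Step 1: Local phase}
The phase at $y$ is a function $\Theta$ of the profile $u(\cdot,y)$ alone.

\begin{proposition}[see \S\ref{sec:convex}]\label{prop:phase}
Assume \textnormal{(Hf)}, \textnormal{(HTw)} and \textnormal{(HS)}. There are a functional $\Theta$ and a constant $K_0\ge1$ so that, whenever $\dist(u)$ is sufficiently small, $\vt(y)=\Theta(u(\cdot,y))$ is of class $C^1$ and
\begin{equation}\label{eq:phase}
\|\nabla\vt\|_\infty+\sup_y\|u-T_{\vt(y)}\Phi\|_{k,y}+\sup_{x,y}|u(x,y)-\Phi(x-\vt(y))|\le K_0\,\dist(u).
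\end{equation}
\end{proposition}

Steps 2--4 and \S\ref{sec:pert}--\S\ref{sec:stab} take place in the following setting.
\begin{itemize}
\item[(HPar)] Conditions (Hf), (HTw), (HS) and (HW) hold on $\mathcal D_L$, with $c\ge0$ and $L,T\ge1$. The numbers $\eta>0$ and $0<\mu\le\frac12$ are small, $\dist(u(0))^2\le\mu\eta$, and $0<\sigma^2\le2\mu\eta$.
\end{itemize}
We write $\vt(y,t)=\Theta(u(\cdot,y,t))$ and
\begin{equation}
\tau=t_{\rm st}(\eta)\wedge T,\qquad\rho=K_0\sqrt\eta,\qquad\eps=\sigma^2/\rho^2\le2\mu.
\end{equation}
The left side of \eqref{eq:phase} is thus at most $\rho$ for $t\le\tau$, and at most $\sqrt\mu\rho$ at $t=0$. We call an event \emph{typical} if its complement has probability at most $KTL^{d-1}\exp(-1/(K\eps))$.

\paragraph{Step 2: Evolution of the perturbation}
The spectral gap slaves the shape of the front to its slope, and leads to \eqref{eq:vHJ} with an error that is small relative to $\rho^2$.

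\begin{proposition}[see \S\ref{sec:pert}]\label{prop:shape}
There is a constant $K_1\ge1$ with the following property. Pick $0<\delta<1$ and assume \textnormal{(HPar)}, with $\eta$ and $\mu$ small in terms of $\delta$. Then there is a typical event $\mathcal A_\delta$, whose constant depends on $\delta$, on which the following holds for $t\le\tau$.
\begin{enumerate}[\rm(i)]
\item We have $\dist(u(t))\le K_1\sup_{t'\le t}\|\nabla\vt(t')\|_\infty+\delta\rho$.
\item There are functions $\zeta\in C([0,\tau];C_b^1)$ and $\mathcal R$, with $|\nabla\zeta|\le\delta\rho$ and $|\mathcal R|\le K_1\delta\rho^2$, so that $\phi=\vt-ct-\zeta$ is a mild solution to $\partial_t\phi=\Delta\phi+\frac c2|\nabla\vt|^2+\mathcal R$.
\item For all $y$ and all $0\le t'\le t$ with $t-t'\le1$ we have
\[
|\vt(y,t)-\vt(y,t')-c(t-t')|^2+\int_{t'}^t\|u(r)-T_{\vt(y,r)}\Phi\|_{k+1,y}^2\,\dd r\le K_\delta\rho^2.
\]
\end{enumerate}
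\end{proposition}

\paragraph{Step 3: Comparison with tilted waves}
We pass to the scale on which diffusion and nonlinearity in \eqref{eq:vHJ} balance, by writing
\begin{equation}\label{eq:scale}
\varphi(Y,s)=\vt(Y/\rho,s/\rho^2)-cs/\rho^2,\qquad0\le s\le s_*:=\rho^2\tau .
\end{equation}
Then $\varphi$ has period $\rho L$, with $|\nabla\varphi|\le1$ and $|\nabla\varphi(\cdot,0)|\le\sqrt\mu$. In these variables a deterministic planar wave with slope $p\in\R^{d-1}$ advances at the rate
\begin{equation}
H(p)=c\rho^{-2}\big(\sqrt{1+\rho^2|p|^2}-1\big).
\end{equation}
The noisy front can be compared locally with each of these waves, from both sides. Note that the only error that is linear in time carries the factor $\eps$.

\begin{proposition}[see \S\ref{sec:tilt}]\label{prop:tilt}
Assume \textnormal{(HPar)}. There are a constant $\Lambda\ge1$ and a typical event $\mathcal B$ on which
\begin{equation}\label{eq:tilt}
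\pm\big[\varphi(Y_0,s+m)-mH(p)\big]\le\max_{|Y-Y_0|\le\Lambda m}\pm\big[\varphi(Y,s)-p\cdot(Y-Y_0)\big]+K(m^{2/3}+\eps m)
\end{equation}
holds for both signs, all $Y_0$, all $|p|\le1$, and all integers $s\ge0$ and $m\ge1$ with $s+m\le s_*$.
\end{proposition}

\paragraph{Step 4: Control of the slope}
The next step is pathwise. It is the only one that restricts $L$ and $T$.
\begin{itemize}
\item[(HL)] Either $c\ne0$ and $\min\{L,T\}\le\exp(\mu\sqrt\eta/\sigma)$, or $c=0$ and $L\le\eta^{-1/2}$.
\end{itemize}

\begin{proposition}[see \S\ref{sec:stab}]\label{prop:slope}
Pick $\lambda_*>0$. Let $\delta$ be small in terms of $\lambda_*$, and assume \textnormal{(HPar)} and \textnormal{(HL)} with $\eta$ and $\mu$ small in terms of $\lambda_*$ and $\delta$. Then on $\mathcal A_\delta\cap\mathcal B$ we have $\|\nabla\vt(t)\|_\infty\le\lambda_*\rho$ for all $t\le\tau$.
\end{proposition}

\paragraph{Step 5: Long-time stability}
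We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Assume \textnormal{(Hf)}, \textnormal{(HTw)} and \textnormal{(HS)}, and fix $K_W$. There are constants $\mu,\delta_\eta\in(0,1)$ and $K>0$ with the following property. Let $L,T\ge1$, $0<\eta\le\delta_\eta$ and $\sigma>0$ satisfy \textnormal{(HL)}. Let the noise satisfy \textnormal{(HW)} on $\mathcal D_L$, and let $u(0)\in\Phi+H^k(\mathcal D_L)$ have $\dist(u(0))^2\le\mu\eta$. Then, outside an event of probability at most
\begin{equation}\label{eq:main}
2TL^{d-1}\exp(-\mu\eta/\sigma^2),
\end{equation}
we have $t_{\rm st}(\eta)>T$ and, for all $y$ and all $t\le T$,
\begin{gather}
|\nabla\vt(y,t)|^2+\|u(t)-T_{\vt(y,t)}\Phi\|_{k,y}^2+\int_{(t-1)_+}^t\|u(r)-T_{\vt(y,r)}\Phi\|^2_{k+1,y}\,\dd r\le K\eta,\label{eq:norms}\\
|\vt(y,t)-ct|\le\|\vt(0)\|_\infty+K(1+t^{2/3}+\sigma^2t).\label{eq:position}
\end{gather}
If $L\le\exp(\mu\sqrt\eta/\sigma)$, the factor $L^{d-1}$ in \eqref{eq:main} can be omitted.
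\end{theorem}

\begin{proof}
After reflecting $x$ we have $c\ge0$. There is nothing to prove unless $\mu\eta/\sigma^2\ge\log2$, so we may assume (HPar). Take $\lambda_*=(4K_0K_1)^{-1}$ and fix $\delta\le(4K_0)^{-1}$ as in Proposition \ref{prop:slope}. On $\mathcal A_\delta\cap\mathcal B$, Proposition \ref{prop:shape}(i) gives
\[
\dist(u(\tau))\le(K_1\lambda_*+\delta)\rho\le\tfrac12\sqrt\eta .
\]
Since $t\mapsto\dist(u(t))$ is continuous, this implies $t_{\rm st}(\eta)>T$. The bound \eqref{eq:norms} follows from \eqref{eq:phase} and Proposition \ref{prop:shape}(iii). For \eqref{eq:position}, apply \eqref{eq:tilt} with $p=0$, $s=0$ and $m=\lfloor\rho^2t\rfloor$, if $m\ge1$. The remaining time is at most $\min\{t,\rho^{-2}\}$ and contributes at most $K(1+\sqrt t)$, by Proposition \ref{prop:shape}(iii).

The exceptional event has probability at most $KTL^{d-1}\exp(-\mu_1\eta/\sigma^2)$, where $K$ and $\mu_1>0$ do not depend on $\mu$. Since $\eta/\sigma^2\ge(2\mu)^{-1}\ge1$, this is at most $TL^{d-1}\exp(-d\mu\eta/\sigma^2)$ for small $\mu$. This yields \eqref{eq:main}. It also yields the last claim, because in that case $L\le\exp(\mu\eta/\sigma^2)$.
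\end{proof}

\begin{remark}\label{rem:rigid}
For the rigid phase $\gamma(t)=\vt(0,t)$, the bound \eqref{eq:norms} gives $\|u(t)-T_{\gamma(t)}\Phi\|^2_{H^k(\mathcal D_L)}\le KL^{d+1}\eta$, and likewise for the integrated $H^{k+1}$-norm. For fixed $L$ and any $c$, rescaling $\eta$ therefore returns an estimate of the form \eqref{eq:old} in the norms of \cite{BH1}, with constants that depend on $L$.
\end{remark}

On $\R^d$ we work with the continuous mild random field solution whose moments are bounded on $[0,T]\times\R^d$. It is obtained from the usual Picard iteration, as in \cite{Dal}, since the coefficients are globally Lipschitz and $\sum_j|e_j|^2$ is bounded.

\begin{theorem}[see \S\ref{sec:Rd}]\label{thm:Rd}
Assume \textnormal{(Hf)}, \textnormal{(HTw)} and \textnormal{(HS)} with $c\ne0$, and \textnormal{(HW)} on $\R^d$. There are constants $\mu,\delta_\eta\in(0,1)$ and $K>0$ with the following property. Let $0<\eta\le\delta_\eta$ and $\sigma>0$, suppose that $\sup_y\|u(0)-\Phi\|_{k,y}^2\le\mu\eta$, and write
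\[
T=\exp(\mu\sqrt\eta/\sigma),\qquad R=\exp(\mu\eta/\sigma^2).
\]
Then with probability at least $1-2/R$ there is a phase $\vt$ so that, for $|x|,|y|\le R$ and $t\le T$,
\[
|u(x,y,t)-\Phi(x-\vt(y,t))|+|\nabla\vt(y,t)|\le\sqrt\eta,\qquad|\vt(y,t)-ct|\le K(1+t^{2/3}+\sigma^2t).
\]
\end{theorem}

\section{Convex functionals of the profile}\label{sec:convex}
We will restrict $u$ to tilted lines, along which we only control the supremum norm of the perturbation. We therefore use the Hilbert space
\[
\mathcal H=\{U:\mathsf wU\in L^2(\R;\R^n)\},\qquad\mathsf w(x)=\operatorname{sech}(\kappa_0x),
\]
which contains $C_b(\R;\R^n)$. We take $\kappa_0>0$ so small that $|\psi^{(j)}|\le K\mathsf w^2$ for $j\le4$.

\begin{lemma}\label{lem:form}
For small $\kappa_0$ there is a bounded symmetric bilinear form $\mathcal E_0$ on $\mathcal H$ with $\mathcal E_0[V,V]\ge\|V\|_{\mathcal H}^2$ and
\begin{equation}\label{eq:lyap}
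2\mathcal E_0[V,\Ltw V]\le-\|V\|^2_{\mathcal H}\qquad\text{for all }V\in C_b^2\text{ with }\langle V,\psi\rangle=0.
\end{equation}
The map $\gamma\mapsto\mathcal E_\gamma=\mathcal E_0[T_{-\gamma}\,\cdot\,,T_{-\gamma}\,\cdot\,]$ is of class $C^3$ in the norm topology.
\end{lemma}

\begin{proof}
We have $\mathsf w\Ltw\mathsf w^{-1}=\Ltw+a_1\partial_x+a_0$ with $\|a_0\|_\infty+\|a_1\|_\infty\le K\kappa_0$. The resolvent of $\Ltw$ is uniformly bounded from $L^2$ to $H^1$ on the set where $\operatorname{Re}\lambda\ge-\beta_{\rm tw}$ and $|\lambda|\ge\beta_{\rm tw}/2$. For small $\kappa_0$ the conjugated operator, which is sectorial, hence has no spectrum in this set and one simple eigenvalue in the excluded disc. This eigenvalue is zero, with eigenfunction $\mathsf w\Phi'$ and adjoint eigenfunction $\mathsf w^{-1}\psi$. So there is a $\bar t>0$ with $\|\Stw(\bar t)V\|_{\mathcal H}^2\le\frac12\|V\|_{\mathcal H}^2$ whenever $\langle V,\psi\rangle=0$. We define
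\[
\mathcal E_0[V,V]=\|V\|^2_{\mathcal H}+N\int_0^{\bar t}\|\Stw(t)V\|_{\mathcal H}^2\,\dd t.
\]
Integration by parts gives $2\langle V,\Ltw V\rangle_{\mathcal H}\le K\|V\|_{\mathcal H}^2$. The left side of \eqref{eq:lyap} is therefore at most $(K-N/2)\|V\|^2_{\mathcal H}$, and we take $N$ large.

The form $\mathcal E_\gamma$ arises by replacing $\mathsf w$ with $T_\gamma\mathsf w$ and $Df(\Phi)$ with $Df(T_\gamma\Phi)$. Both $T_\gamma\mathsf w/\mathsf w$ and $Df(T_\gamma\Phi)$ are $C^3$ in $\gamma$ with values in $L^\infty$, and a semigroup depends analytically on bounded perturbations of its generator. This proves the last claim.
\end{proof}

For $\delta_0>0$, let $\mathcal U$ be the set of $U\in C_b(\R;\R^n)$ with $\|U-T_\gamma\Phi\|_\infty<\delta_0$ for some $\gamma\in\R$.

\begin{proposition}\label{prop:convex}
There are constants $\delta_0>0$ and $A\ge1$ and functionals $\Theta,F_+,F_-:\mathcal U\to\R$ with the following properties.
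\begin{enumerate}[\rm(i)]
\item On $\{\|U-\Phi\|_\infty<\delta_0\}$ they are restrictions of $C^3$-functions with bounded derivatives on a ball in $\mathcal H$, and they vanish at $\Phi$. Moreover, $\Theta(T_\gamma U)=\Theta(U)+\gamma$ and $F_\pm(T_\gamma U)=F_\pm(U)\pm\gamma$.
\item Writing $\gamma=\Theta(U)$, we have
\[
\langle U-T_\gamma\Phi,T_\gamma\psi\rangle=0,\qquad D\Theta(U)[w]=\frac{\langle w,T_\gamma\psi\rangle}{\langle U,T_\gamma\psi'\rangle},\qquad D^2\Theta(\Phi)[\Phi',\Phi']=-\frac c2 .
\]
\item For $U\in\mathcal U\cap C_b^2$ we have
\[
\big|D\Theta(U)[U''+f(U)]-c\big|\le K\|U-T_{\Theta(U)}\Phi\|_\infty^2,\qquad DF_\pm(U)[U''+f(U)]\le\pm c.
\]
\item The second derivatives of $e^{AF_\pm}$ are positive semidefinite at every $U\in\mathcal U$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map
\begin{equation}\label{eq:J}
J(U,\gamma)=\langle U-T_\gamma\Phi,T_\gamma\psi\rangle=\langle U,T_\gamma\psi\rangle-\langle\Phi,\psi\rangle
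\end{equation}
is $C^3$ on $\mathcal H\times\R$, with $J(\Phi,0)=0$ and $\partial_\gamma J(\Phi,0)=1$. The implicit function theorem provides $\Theta$ on a ball around $\Phi$, together with the first two identities in (ii). On this ball we set
\[
V(U)=U-T_{\Theta(U)}\Phi,\qquad\mathcal E(U)=\mathcal E_{\Theta(U)}[V(U),V(U)],\qquad F_\pm=\pm\Theta+B\mathcal E,
\]
with $B$ to be chosen. By \eqref{eq:sep}, two shifts $\gamma$ that are admissible for the same $U\in\mathcal U$ differ by at most $K\delta_0$. Local uniqueness of the zero of $J(U,\cdot)$ hence lets us extend the functionals by translation, which gives (i).

Differentiating $\Theta(T_\gamma\Phi)=\gamma$ twice yields $D^2\Theta(\Phi)[\Phi',\Phi']=\langle\Phi'',\psi\rangle$. Pairing $\Ltw[x\Phi']=2\Phi''+c\Phi'$ with $\psi$ shows, as in \cite{RW}, that this equals $-c/2$.

For (iii) we may assume $\Theta(U)=0$, so that $V=U-\Phi$ has $\langle V,\psi\rangle=0$ and $\|V\|_\infty\le K\delta_0$. Then
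\[
U''+f(U)=-cU'+w,\qquad w=\Ltw V+\mathcal N,\qquad|\mathcal N|\le K|V|^2.
\]
By (i), the direction $-cU'$ contributes $c$ to $D\Theta$ and $\pm c$ to $DF_\pm$. Since $\langle\Ltw V,\psi\rangle=0$ and $|\psi|\le K\mathsf w^2$, we have $|D\Theta(U)[w]|\le K\|V\|_{\mathcal H}^2$. Using \eqref{eq:lyap}, we also find
\[
D\mathcal E(U)[w]=2\mathcal E_0[V,w]+\big(2\mathcal E_0[V,\Phi']+\partial_\gamma\mathcal E_\gamma[V,V]|_{\gamma=0}\big)D\Theta(U)[w]\le-(1-K\delta_0)\|V\|_{\mathcal H}^2.
\]
This proves (iii) for small $\delta_0$ and all large $B$.

For (iv) we need $D^2F_\pm[w,w]+A(DF_\pm[w])^2\ge0$ for all $w\in\mathcal H$. At $U=\Phi$ we have $DF_\pm[w]=\mp\langle w,\psi\rangle$ and $DV[w]=w-\Ptw w$. At this point the expression is therefore at least
\[
-K\|w\|_{\mathcal H}^2+2B\|w-\Ptw w\|^2_{\mathcal H}+A\langle w,\psi\rangle^2,
\]
which is at least $\|w\|^2_{\mathcal H}$ for large $A$ and $B$. By continuity and (i), it is nonnegative on $\mathcal U$ after decreasing $\delta_0$.
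\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phase}]
Fix $y$ and choose $\gamma$ with $\|u-T_\gamma\Phi\|_{k,y}\le2\dist(u)$. The Sobolev embedding bounds $\|u(\cdot,y)-T_\gamma\Phi\|_\infty$ and $\|\nabla_yu(\cdot,y)\|_\infty$ by $K\dist(u)$. By Proposition \ref{prop:convex}(i), the same bound holds for $|\vt(y)-\gamma|$ and for $\nabla\vt(y)=D\Theta(u(\cdot,y))[\nabla_yu(\cdot,y)]$. This implies \eqref{eq:phase}.
\end{proof}

\section{Evolution of the perturbation}\label{sec:pert}
In this section we prove Proposition \ref{prop:shape}. We never shift $u$ by a semimartingale, so all equations remain semilinear.

\subsection{It\^o's formula along lines}
Fix a unit vector $\nn\in\R^d$. For $z\in\nn^\perp$, let $U=U(z,t)$ be the profile $\xi\mapsto u(\xi\nn+z,t)$. Suppose that $U(z,t)\in\mathcal U$ for all $z$ and all $t\le\tau$, and let $\Psi$ be $\Theta$ or $e^{AF_\pm}$. Then on $[0,\tau]$ we have
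\begin{equation}\label{eq:ito}
\begin{aligned}
\dd\Psi(U)={}&\Big[\Delta_z\Psi(U)-\sum_{i=1}^{d-1}D^2\Psi(U)[\partial_{z_i}U,\partial_{z_i}U]+D\Psi(U)[U''+f(U)]+\sigma^2\mathcal I_\Psi\Big]\dd t\\
&+\sigma\sum_jD\Psi(U)[g(U)e_j]\,\dd\beta_j,
\end{aligned}
\end{equation}
where $e_j$ is restricted to the same line and $\mathcal I_\Psi=D\Psi(U)[h(U)]+\frac12\sum_jD^2\Psi(U)[g(U)e_j,g(U)e_j]$.

To see this, note that restriction to a line is bounded from $H^{k-1}(\mathcal D_L)\subset C_b$ into $\mathcal H$. By \eqref{eq:reg}, $U(z,\cdot)$ is thus an $\mathcal H$-valued It\^o process that is continuous in the supremum norm. It\^o's formula applies between successive exits from translates of the set in Proposition \ref{prop:convex}(i). For almost every $t$ we have $u(t)\in C_b^2$, so we can write $\Delta u=U''+\Delta_zU$ and use the chain rule in $z$.

By Proposition \ref{prop:convex}(i) and (HW), the quantities $|\mathcal I_\Psi|$ and $(\sum_j|D\Psi(U)[g(U)e_j]|^2)^{1/2}$ are bounded by $K$ if $\Psi=\Theta$, and by $K\Psi(U)$ if $\Psi=e^{AF_\pm}$.

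\subsection{Stochastic convolutions}
For the rest of this section we take $\nn=(1,0)$, so that $U=u(\cdot,y,t)$. We write $B_j(y,t)=\mathbf 1_{t<\tau}D\Theta(U)[g(U)e_j]$ and introduce, for integers $i\ge0$,
\[
Z_i(t)=\sigma\int_i^te^{(t-r)\Delta}\mathbf 1_{r<\tau}g(u(r))\,\dd W_r,\qquad\zeta(t)=\sigma\sum_j\int_0^tG_{t-r}*B_j(r)\,\dd\beta_j(r).
\]

\begin{lemma}\label{lem:noise}
Pick $t_0\ge1$ and $0<\kappa<1$. The event that
\begin{equation}\label{eq:noise}
\sup_{i\le t\le i+t_0+1}\|Z_i(t)\|_{k,y}^2+\int_i^{i+t_0+1}\|Z_i(t)\|^2_{k+1,y}\,\dd t\le\kappa^2\rho^2,\qquad\sup_{t\le T}|\nabla\zeta(y,t)|\le\kappa\rho
\end{equation}
holds for all $y$ and all integers $0\le i\le T$ is typical, with a constant that depends on $t_0$ and $\kappa$.
\end{lemma}

\begin{proof}
Fix $i$ and $y_0$. Let $\|\cdot\|_\varpi$ be the $H^k(\R^d)$-norm with respect to the measure $\varpi\,\dd x\,\dd y$, where $\varpi(y)=\exp(-\sqrt{1+|y-y_0|^2})$. For $t\le\tau$ we have $\sup_y\|g(u)\|_{k,y}\le K$, since $g(u_\pm)=0$. Hence $\sum_j\|g(u)e_j\|_\varpi^2\le K$ by (HW). As $|\Delta\varpi|\le K\varpi$, It\^o's formula shows that $X(t)=\|Z_i(t)\|^2_\varpi+\int_i^t\|\nabla Z_i\|_\varpi^2\,\dd r$ satisfies
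\[
\dd X\le K(X+\sigma^2)\,\dd t+\dd M,\qquad\dd\langle M\rangle\le K\sigma^2X\,\dd t.
\]
Stop the martingale $\int_i^te^{-K(r-i)}\dd M$ when $X$ reaches a level $\lambda^2$. Its quadratic variation is at most $K\sigma^2\lambda^2$. If the level is reached before time $i+t_0+1$, the martingale is then at least $e^{-K(t_0+1)}\lambda^2-\sigma^2$. By \eqref{eq:mart}, this has probability at most $K_{t_0}\exp(-\lambda^2/K_{t_0}\sigma^2)$. We take $\lambda=\kappa\rho/K_{t_0}$ and sum over $i$ and over a grid of at most $KL^{d-1}$ points $y_0$. This settles the first bound.

Turning to $\zeta$, Proposition \ref{prop:convex}(ii) shows that $B_j=\int_\R\mathsf b\cdot e_j\,\dd x$ for a function $\mathsf b$ with $|\mathsf b|+|\nabla_y\mathsf b|\le K\mathsf w(x-\vt)$. The two parts of (HW) therefore give, for any function $\chi$ on the torus,
\begin{equation}\label{eq:B}
\sum_j\Big|\int\chi\nabla B_j\,\dd y\Big|^2\le K\|\chi\|_{L^1}^2,\qquad\sum_j\Big|\int\chi B_j\,\dd y\Big|^2\le K\|\chi\|_{L^2}^2.
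\end{equation}
Consider $(y,t)$ and $(y',t')$ in a unit cube, at distance $\varrho$, with $t'\le t$. Write $\chi_r=G^L_{t-r}(y-\cdot)-G^L_{t'-r}(y'-\cdot)$, where $G^L$ is the periodised heat kernel, set to zero at negative times. Using the first bound in \eqref{eq:B} for $r\ge t-2$ and the second for $r\le t-2$, we see that $\nabla\zeta(y,t)-\nabla\zeta(y',t')$ is the final value of a martingale with quadratic variation at most
\[
K\sigma^2\int_{t-2}^t\|\chi_r\|_{L^1}^2\,\dd r+K\sigma^2\int_{-\infty}^{t-2}\|\nabla\chi_r\|^2_{L^2}\,\dd r\le K\sigma^2\varrho.
\]
For the first integral we used $\|G_b\|_{L^1}=1$, $\|\nabla G_b\|_{L^1}\le Kb^{-1/2}$ and $\|\partial_bG_b\|_{L^1}\le Kb^{-1}$. For the second we used that
\[
\|\nabla^lG_b^L\|_{L^2}^2=L^{1-d}\sum_{\xi\in(2\pi/L)\mathbb Z^{d-1}}|\xi|^{2l}e^{-2b|\xi|^2}\le Kb^{-3/2},\qquad b\ge1,\quad l=1,2,3,
\]
which holds uniformly in $L$ because the mode $\xi=0$ does not contribute. In the same way, the quadratic variation associated with $\nabla\zeta(y,t)$ itself is at most $K\sigma^2$. We now apply \eqref{eq:mart} and \eqref{eq:chain} on at most $KTL^{d-1}$ cubes.
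\end{proof}

\subsection{Pathwise estimates}
\begin{proof}[Proof of Proposition \ref{prop:shape}]
Let $\mathcal A_\delta$ be the event \eqref{eq:noise}, with $t_0$ and $\kappa\le\delta$ chosen below. Fix $y_0$ and an integer $0\le i\le\tau$. For $i\le t\le\min\{i+t_0+1,\tau\}$ we write
\[
\gamma(t)=\vt(y_0,i)+c(t-i),\qquad v(t)=u(t)-T_{\gamma(t)}\Phi,\qquad[y]=1+|y-y_0|.
\]
We repeatedly use Minkowski's inequality $\|G_b*w\|_{j,y}\le\int G_b(y')\|w\|_{j,y-y'}\,\dd y'$. It shows that $G_b*$ preserves bounds of the form $\|w\|_{j,y}\le[y]^l$ up to a factor $K(1+b)^{l/2}$.

\emph{A priori bound.} By \eqref{eq:phase} we have $\|v(i)\|_{k,y}\le K\rho[y]$. Moreover,
\[
v(t)=e^{(t-i)\Delta}v(i)+\int_i^te^{(t-r)\Delta}\big[f(u)-f(T_{\gamma(r)}\Phi)+\sigma^2h(u)\big]\dd r+Z_i(t).
\]
Since $f$ is Lipschitz, $\|h(u)\|_{k,y}\le K$ and $\sigma\le\rho$, Gr\"onwall's inequality gives $\|v(t)\|_{0,y}\le K_{t_0}\rho[y]$. We compare this with \eqref{eq:phase} at $y_0$ and use \eqref{eq:sep}. For small $\rho$ this yields the first of the bounds
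\begin{equation}\label{eq:apriori}
|\vt(y_0,t)-\gamma(t)|\le K_{t_0}\rho,\qquad\|v(t)\|_{k,y}\le K_{t_0}\rho[y].
\end{equation}
The second follows from the first and \eqref{eq:phase}.

\emph{Linearisation.} The function $\hat v(t)=T_{-\gamma(t)}[v(t)-Z_i(t)]$ solves $\partial_t\hat v=(\Ltw+\Delta_y)\hat v+\mathcal N$, where
\[
T_{\gamma(t)}\mathcal N=\big[f(u)-f(T_{\gamma(t)}\Phi)-Df(T_{\gamma(t)}\Phi)v\big]+Df(T_{\gamma(t)}\Phi)Z_i+\sigma^2h(u).
\]
As $H^k$ is an algebra on strips, the bracket has norm at most $K(1+\|v\|_{k,y}^k)\|v\|^2_{k,y}$. Hence
\[
\|\mathcal N\|_{k,y}\le K_{t_0}(\rho+\kappa)\rho[y]^{k+2}.
\]
The energy estimate for $\hat v$ in the norm $\|\cdot\|_\varpi$ now gives $\int\|\hat v\|^2_{k+1,y_0}\dd t\le K_{t_0}\rho^2$. Together with \eqref{eq:noise} and \eqref{eq:apriori}, for $i=\lfloor t'\rfloor$, this proves (iii). In addition, Duhamel's formula yields
\begin{equation}\label{eq:duh}
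\big\|T_{-\gamma(t)}v(t)-\Stw(t-i)G_{t-i}*\hat v(i)\big\|_{k,y_0}\le K_{t_0}(\rho+\kappa)\rho.
\end{equation}

\emph{Local shape.} We claim that for every $t\le\tau$ there are $\gamma\in\R$ and a scalar function $\alpha(y)$ with $\alpha(y_0)=0$ such that
\begin{equation}\label{eq:shape}
\|u(t)-T_\gamma\Phi-\alpha T_\gamma\Phi'\|_{k,y_0}\le\delta\rho,\qquad\|\alpha\|_{C^k(B_1(y_0))}\le K\sup_{t'\le t}\|\nabla\vt(t')\|_\infty,
\end{equation}
with $K$ independent of $\delta$ and $t_0$.

If $t\ge t_0$, choose $i$ with $t_0\le t-i<t_0+1$. We have $\Ptw\hat v(i)=a(y)\Phi'$, where $a(y)=J(u(\cdot,y,i),\vt(y_0,i))$ in the notation \eqref{eq:J}. The function $J(u(\cdot,y,i),\cdot)$ is $K$-Lipschitz and vanishes at $\vt(y,i)$, so
\[
|a(y)|\le K\|\nabla\vt(i)\|_\infty|y-y_0|.
\]
Write $\alpha_*=[G_{t-i}*a](y_0)$ and $\alpha=G_{t-i}*a-\alpha_*$. Then $|\alpha_*|\le K_{t_0}\rho$. The second bound in \eqref{eq:shape} holds since $\int|\nabla^lG_b(y)|(1+|y|)\,\dd y\le K$ for $b\ge1$ and $1\le l\le k$. We take $\gamma=\gamma(t)-\alpha_*$ and expand $T_\gamma\Phi$ and $T_\gamma\Phi'$ in $\alpha_*$. By \eqref{eq:decay} and \eqref{eq:duh}, the first norm in \eqref{eq:shape} is at most
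\[
K\sqrt{t_0}\,e^{-\beta_{\rm tw}t_0}\rho+K_{t_0}(\rho+\kappa)\rho.
\]
If $t<t_0$, we take $i=0$, $\gamma=\gamma(t)$ and $\alpha=0$. Now $\|v(0)\|_{k,y}\le K\sqrt\mu\rho[y]$, so \eqref{eq:duh} gives the bound $K_{t_0}(\sqrt\mu+\rho+\kappa)\rho$. The claim follows by choosing first $t_0$ large and then $\kappa$, $\rho$ and $\mu$ small. It directly implies (i).

\emph{The phase equation.} By \eqref{eq:ito} with $\Psi=\Theta$, the equation in (ii) holds with
\[
\mathcal R=\big(D\Theta(U)[U''+f(U)]-c\big)-\Big(\sum_lD^2\Theta(U)[\partial_{y_l}U,\partial_{y_l}U]+\frac c2|\nabla\vt|^2\Big)+\sigma^2\mathcal I_\Theta .
\]
At $y_0$, the Sobolev embedding and \eqref{eq:shape} show that $U=T_\gamma\Phi+O(\delta\rho)$ and $\partial_{y_l}U=\partial_l\alpha(y_0)T_\gamma\Phi'+O(\delta\rho)$ in the supremum norm, with $|\nabla\alpha(y_0)|\le K\rho$. Proposition \ref{prop:convex}(i)--(ii) hence yields
\[
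\nabla\vt(y_0)=-\nabla\alpha(y_0)+O(\delta\rho),\qquad\sum_lD^2\Theta(U)[\partial_{y_l}U,\partial_{y_l}U]=-\frac c2|\nabla\alpha(y_0)|^2+O(\delta\rho^2).
\]
The first term of $\mathcal R$ is $O(\delta^2\rho^2)$ by Proposition \ref{prop:convex}(iii), and $\sigma^2\le2\mu\rho^2\le\delta\rho^2$. None of the implied constants depends on $\delta$, which completes the proof.
\end{proof}

\section{Comparison with tilted waves}\label{sec:tilt}
We now use the rotational symmetry of the drift in \eqref{eq:u}. The noise need not share this symmetry. For $|p|\le1$ we write
\[
\nu=\sqrt{1+\rho^2|p|^2},\qquad\nn=\nu^{-1}(1,-\rho p),\qquad(x,y)=\xi\nn+z,\quad z\in\nn^\perp,
\]
and let $U(z,t)$ be the profile along the line through $z$, as in \eqref{eq:ito}.

\begin{lemma}\label{lem:rot}
For $t\le\tau$ the surface $x=\vt(y,t)$ is a graph $\xi=\vt^p(z,t)$ with $|\nabla_z\vt^p|\le3\rho$, and
\begin{equation}\label{eq:rot}
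x-\vt(y,t)=(1+O(\rho^2))\,(\xi-\vt^p(z,t)).
\end{equation}
In addition, $U(z,t)\in\mathcal U$ and $|F_\pm(U(z,t))\mp\vt^p(z,t)|\le1$.
\end{lemma}

\begin{proof}
The gradient of $x-\vt(y,t)$ equals $\nu\nn+(0,\rho p-\nabla\vt)$. Its component along $\nn$ is $1+O(\rho^2)$, and its component in $\nn^\perp$ has length at most $2\rho$. This proves the first statements. Since $\Phi'$ decays exponentially, \eqref{eq:phase} and \eqref{eq:rot} give $\|U(z,t)-T_{\vt^p(z,t)}\Phi\|_\infty\le K\rho$. The remaining claims follow from Proposition \ref{prop:convex}(i).
\end{proof}

\begin{lemma}\label{lem:super}
Fix $p$, a sign, a time $t_1\ge0$ and an integer $m\ge1$, and write $b=m/\rho^2$ and $t_2=t_1+b$. Let $z_*\in\nn^\perp$ be $\mathcal F_{t_1}$-measurable. Outside an event of probability at most $\exp(-m^{1/3}/K\eps)$, the inequality $t_2\le\tau$ implies
\begin{equation}\label{eq:super}
\pm\big[\vt^p(z_*,t_2)-cb\big]\le\frac1A\log\int G_{b+1}(z-z_*)e^{\pm A\vt^p(z,t_1)}\,\dd z+K(m^{2/3}+\eps m).
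\end{equation}
\end{lemma}

\begin{proof}
On the event $t_1\le\tau$, and for $t_1\le t\le t_2\wedge\tau$, consider
\[
\mathcal Y(t)=\int G_{t_2+1-t}(z-z_*)\Psi(U(z,t))\,\dd z,\qquad\Psi=e^{AF_\pm}.
\]
By Lemma \ref{lem:rot} and \eqref{eq:reg}, all terms in \eqref{eq:ito} grow at most exponentially in $z$, with pathwise integrable bounds in time. We may thus apply the stochastic Fubini theorem \cite{Ver} and integrate by parts in $z$. The term $\Delta_z\Psi$ cancels against the time derivative of the kernel. The next term in \eqref{eq:ito} is nonpositive by Proposition \ref{prop:convex}(iv), and the third is at most $\pm Ac\Psi$ by Proposition \ref{prop:convex}(iii). The It\^o correction for the logarithm is nonpositive as well. We conclude that
\[
\dd\log\mathcal Y\le(\pm Ac+K\sigma^2)\,\dd t+\dd M,\qquad\dd\langle M\rangle\le K\sigma^2\dd t,
\]
where the last bound follows from Minkowski's inequality in $\ell^2$. Since $\sigma^2b=\eps m$, the bound \eqref{eq:mart} shows that $M\le m^{2/3}$ outside an event of the stated probability. Finally, Lemma \ref{lem:rot} allows us to replace $F_\pm$ by $\pm\vt^p$ in $\mathcal Y(t_1)$, and it gives $\mathcal Y(t_2)\ge K^{-1}e^{\pm A\vt^p(z_*,t_2)}$.
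\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tilt}]
First fix $(s,m,Y_0,p)$ and a sign. Write $t_1=s/\rho^2$, with $b$ and $t_2$ as in Lemma \ref{lem:super}. Inequality \eqref{eq:super} is unaffected by a translation of the coordinates, so we place the origin at the point $(\vt(Y_0/\rho,t_1),Y_0/\rho)$ of the front. Let $\Lambda_0=\max\{4(c+1),384A\}$ and
\[
\ell=\nu^{-1}\max_{|y|\le\Lambda_0m/\rho}\pm\big[\vt(y,t_1)-\rho p\cdot y\big]\in[0,2\Lambda_0m],\qquad x_*=\nu(cb\pm\ell).
\]
The point $(x_*,0)$ has tilted coordinates $(\xi_*,z_*)$ with $\xi_*=cb\pm\ell$. Here $z_*$ is $\mathcal F_{t_1}$-measurable, and for small $\rho$ we have
\[
|z_*|\le\rho(cb+\ell)\le(c+1)m/\rho.
\]

We split the integral in \eqref{eq:super}. If $|z|\le\Lambda_0m/(2\rho)$, the point of the front above $z$ has $|y|\le2|z|$, and hence $\pm\vt^p(z,t_1)\le\ell$. For all other $z$ we have $|z-z_*|\ge|z|/2$. Since $b+1\le2m/\rho^2$, it follows that
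\[
A|\vt^p(z,t_1)|\le3A\rho|z|\le\frac{\rho^2|z|^2}{64m}\le\frac{|z-z_*|^2}{8(b+1)},
\]
so these $z$ contribute at most $K$. As $\ell\ge0$, the integral is at most $Ke^{A\ell}$. Thus \eqref{eq:super} becomes $\pm[\vt^p(z_*,t_2)-\xi_*]\le K(m^{2/3}+\eps m)$. Evaluating \eqref{eq:rot} at $(x_*,0)$, we obtain
\[
\pm\big[\vt(0,t_2)-\nu cb\big]\le\nu\ell+K(m^{2/3}+\eps m).
\]
Because $(\nu-1)cb=mH(p)$, this is \eqref{eq:tilt} with $\Lambda_0$ in place of $\Lambda$.

We impose this for both signs, all integers $0\le s\le T$ and $m\ge1$, all $Y_0$ in a $1$-net of the rescaled torus, and all $p$ in a $1/m$-net of the unit ball. Since $\eps\le1$, the total exceptional probability is at most
\[
KTL^{d-1}\sum_{m\ge1}m^{d-1}\exp(-m^{1/3}/K\eps)\le K'TL^{d-1}\exp(-1/K'\eps).
\]
Passing from the nets to arbitrary $Y_0$ and $p$ costs only an additive constant, provided we take $\Lambda=\Lambda_0+1$. Indeed, $|\nabla\varphi|\le1$, and $|\nabla H|\le c$ on the unit ball.
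\end{proof}

\section{Nonlinear stability}\label{sec:stab}
In this section we work on $\mathcal A_\delta\cap\mathcal B$ and prove Proposition \ref{prop:slope}. We measure the slope of the front on the length scale $r$ by
\[
\slope_s(r)=r^{-1}\sup\{\varphi(Y+X,s)-\varphi(Y,s):Y\in\R^{d-1},\ |X|=r\}.
\]
We first bound this quantity for large $r$, and then use diffusion to descend to the gradient.

\subsection{Large scales}
Let $c>0$. For $b\ge0$ we introduce the Hopf--Lax operator
\[
[\mathcal Q_b\phi](Y)=\sup_{Y'}\big[\phi(Y')-\Gamma_b(Y'-Y)\big],\qquad\Gamma_b(X)=\max_{|p|\le1}\big[p\cdot X-bH(p)\big].
\]
Note that $\Gamma_0(X)=|X|$, and that $\mathcal Q_b$ does not increase Lipschitz constants. For $\rho\le\frac12$ we have $D^2H\ge c/2$ on the unit ball. If $p$ attains the maximum in $\Gamma_b(X_0)$, then any other $p'$ falls short by at least $cb|p'-p|^2/4$. For this $p$ we hence have
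\begin{equation}\label{eq:cone}
\Gamma_b(X)\le p\cdot X-bH(p)+\min\Big\{2|X-X_0|,\frac{|X-X_0|^2}{cb}\Big\}.
\end{equation}
Adding this bound at $X_0\pm X$ shows that, for bounded $\phi$ and $b>0$,
\begin{equation}\label{eq:semi}
[\mathcal Q_b\phi](Y+X)-2[\mathcal Q_b\phi](Y)+[\mathcal Q_b\phi](Y-X)\ge-2|X|^2/(cb).
\end{equation}

\begin{lemma}[Huygens' principle]\label{lem:huy}
Let $c>0$. For integers $s,b\ge0$ with $s+b\le s_*$ we have
\[
\|\varphi(\cdot,s+b)-\mathcal Q_b\varphi(\cdot,s)\|_\infty\le K(b^{5/6}+\eps b).
\]
\end{lemma}

\begin{proof}
The case $b=0$ holds since $|\nabla\varphi|\le1$. For $b\ge1$, put $m=\lceil\sqrt b\rceil$ and cut $[s,s+b]$ into at most $m$ steps of length $m$, of which the last may be shorter. For a step $[s',s'+m']$ and $b'\ge0$, write
\[
\mathsf e=K\big(\min\{m,m^2/b'\}+m^{2/3}+\eps m'\big).
\]
For any $M\in\R$ and any $Y_1$ we have the implications
\begin{align}
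\varphi(\cdot,s')\le M+\Gamma_{b'}(\cdot-Y_1)&\implies\varphi(\cdot,s'+m')\le M+\Gamma_{b'-m'}(\cdot-Y_1)+\mathsf e,\label{eq:up}\\
\varphi(\cdot,s')\ge M-\Gamma_{b'}(Y_1-\cdot)&\implies\varphi(\cdot,s'+m')\ge M-\Gamma_{b'+m'}(Y_1-\cdot)-\mathsf e,\label{eq:low}
\end{align}
where $b'\ge m'$ in the first. To verify \eqref{eq:up} at a point $Y_0$, let $p$ attain the maximum in $\Gamma_{b'}(Y_0-Y_1)$. Then \eqref{eq:cone} and the upper sign in \eqref{eq:tilt} give
\[
\varphi(Y_0,s'+m')\le M+p\cdot(Y_0-Y_1)-(b'-m')H(p)+\mathsf e\le M+\Gamma_{b'-m'}(Y_0-Y_1)+\mathsf e.
\]
For \eqref{eq:low}, let $p$ attain the maximum in $\Gamma_{b'}(Y_1-Y_0)$. The lower sign gives
\[
\varphi(Y_0,s'+m')\ge M-p\cdot(Y_1-Y_0)+(b'+m')H(p)-\mathsf e\ge M-\Gamma_{b'+m'}(Y_1-Y_0)-\mathsf e.
\]

For the upper bound on $\varphi$, we iterate \eqref{eq:up} from $b'=b$ and $M=[\mathcal Q_b\varphi(\cdot,s)](Y_1)$, and evaluate the outcome at $Y_1$. For the lower bound, we iterate \eqref{eq:low} from $b'=0$ and $M=\varphi(Y_1,s)$, and take the supremum over $Y_1$. In both cases the successive values of $b'$ differ by $m$. The errors therefore add up to at most
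\[
K\big(m(1+\log m)+m^{5/3}+\eps b\big)\le K(b^{5/6}+\eps b).\qedhere
\]
\end{proof}

The next result is our counterpart of the logarithmic velocity bound in \cite{KKS}.

\begin{lemma}\label{lem:dyadic}
Let $c>0$. For every integer $0\le s\le s_*$ and every $r_0\ge1$ we have
\[
\slope_s(r_0)\le\sqrt\mu+Kr_0^{-1/11}+K\sqrt\eps\,\big(1+\log\min\{L,T\}\big).
\]
\end{lemma}

\begin{proof}
For $r\ge1$, the integer $b=b(r)=\lceil\min\{r^{12/11},r/\sqrt\eps\}\rceil$ satisfies $b\ge r$ and
\begin{equation}\label{eq:choice}
\frac rb+\frac{b^{5/6}+\eps b}r\le K(r^{-1/11}+\sqrt\eps).
\end{equation}
Suppose that $b(r)\le s$. Lemma \ref{lem:huy} on $[s-b,s]$ and \eqref{eq:semi} give, for $|X|=r$,
\[
2\big[\varphi(Y+X,s)-\varphi(Y,s)\big]\le\varphi(Y+2X,s)-\varphi(Y,s)+K\big(r^2/b+b^{5/6}+\eps b\big).
\]
Dividing by $2r$ and using \eqref{eq:choice}, we find
\begin{equation}\label{eq:double}
\slope_s(r)\le\slope_s(2r)+K(r^{-1/11}+\sqrt\eps).
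\end{equation}
If $b(r)>s$, we apply Lemma \ref{lem:huy} on $[0,s]$ instead. As $\mathcal Q_s\varphi(\cdot,0)$ is $\sqrt\mu$-Lipschitz, this gives
\begin{equation}\label{eq:top}
\slope_s(r)\le\sqrt\mu+K(r^{-1/11}+\sqrt\eps).
\end{equation}
Finally, if $r\ge r_0L$, periodicity gives $\slope_s(r)\le\sqrt d\,\rho L/r\le K/r_0$.

We iterate \eqref{eq:double} along $r=2^jr_0$ until $b(r)>s$ or $r\ge r_0L$. Since $b(r)\ge r$ and $s\le T$, this takes at most $1+\log_2\min\{L,T\}$ steps. The terms $r^{-1/11}$ form a geometric series, and the result follows.
\end{proof}

\subsection{Small scales}
\begin{lemma}\label{lem:CH}
Pick $b\ge1$, and let $0\le s_0\le s\le s_*$ with $s-s_0\le b$. Then
\begin{equation}\label{eq:max}
\|\nabla\varphi(s)\|_\infty\le\|\nabla\varphi(s_0)\|_\infty+K_b\delta.
\end{equation}
If $b\le s\le s_*$, then for every $r>0$ we also have
\begin{equation}\label{eq:smooth}
\|\nabla\varphi(s)\|_\infty\le K_b\delta+\begin{cases}\slope_s(r)+r/(2cb),&c>0,\\ K\rho L/\sqrt b,&c=0.\end{cases}
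\end{equation}
\end{lemma}

\begin{proof}
Express the function $\phi$ from Proposition \ref{prop:shape}(ii) in the variables $(Y,s)$. Then $|\nabla(\phi-\varphi)|\le\delta$, and $\partial_s\phi=\Delta\phi+\frac c2|\nabla\varphi|^2+O(\delta)$ in the mild sense. Let $w$ solve \eqref{eq:vHJ} in these variables, with $w(s_0)=\phi(s_0)$. Thus $w$ is a heat flow if $c=0$, while for $c>0$ the Cole--Hopf formula gives
\[
w(s)=\tfrac2c\log\big[G_{s-s_0}*e^{c\phi(s_0)/2}\big].
\]
In both cases $\nabla w(Y,s)$ is an average of $\nabla\phi(s_0)$, so $|\nabla w|\le\|\nabla\varphi(s_0)\|_\infty+\delta\le2$. Subtracting the two Duhamel formulas, we obtain
\[
\|\nabla(\varphi-w)(s)\|_\infty\le\delta+K\int_{s_0}^s(s-s')^{-1/2}\big(\|\nabla(\varphi-w)(s')\|_\infty+\delta\big)\,\dd s'.
\]
The singular Gr\"onwall inequality yields $\|\nabla(\varphi-w)(s)\|_\infty\le K_b\delta$, and \eqref{eq:max} follows.

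For \eqref{eq:smooth} we take $s_0=s-b$. If $c>0$, then $\frac c2w(Y,s)+|Y|^2/(4b)$ is the logarithm of the Laplace transform of a positive measure, and is therefore convex. For every unit vector $e$ this implies
\[
e\cdot\nabla w(Y,s)\le\frac{w(Y+re,s)-w(Y,s)}r+\frac r{2cb}\le\slope_s(r)+K_b\delta+\frac r{2cb}.
\]
If $c=0$, we use that $\|\nabla G_b\|_{L^1}\le K/\sqrt b$ and that the oscillation of $\phi(s_0)$ is at most $K\rho L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slope}]
We must show that $\|\nabla\varphi(s)\|_\infty\le\lambda_*$ for $s\le s_*$. Let $b\ge1$ be an integer. For $s<b$, the bound \eqref{eq:max} with $s_0=0$ gives $\|\nabla\varphi(s)\|_\infty\le\sqrt\mu+K_b\delta$. For $s\ge b$, we use \eqref{eq:max} to pass to the time $\lfloor s\rfloor$ and apply \eqref{eq:smooth} there.

Suppose that $c>0$. By (HL) we have $\sqrt\eps\log\min\{L,T\}\le\mu$, and we recall that $\eps\le2\mu$. Lemma \ref{lem:dyadic} therefore shows that, for all $s\le s_*$,
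\[
\|\nabla\varphi(s)\|_\infty\le Kr_0^{-1/11}+\frac{r_0}{2cb}+K_b\delta+K\sqrt\mu.
\]
We make each term smaller than $\lambda_*/4$ by choosing $r_0$, $b$, $\delta$ and $\mu$, in this order. If $c=0$, then (HL) gives $\rho L\le K_0$. The first two terms are then replaced by $K/\sqrt b$, and we conclude in the same way.
\end{proof}

\section{The full space}\label{sec:Rd}
Condition (HL) does not restrict $L$ when $T\le\exp(\mu\sqrt\eta/\sigma)$. We can hence approximate $\R^d$ by a cylinder that is much wider than the window of observation.

\begin{proof}[Proof of Theorem \ref{thm:Rd}]
We may assume that $R\ge2$. For $\mu\le\log2$ this implies $\sigma\le\sqrt\eta$ and $T\le R$. Put $L=K_2R$, with $K_2\ge8$ chosen below. Let $\chi(y)$ be a smooth cut-off that equals one for $|y|\le L/4$, is supported in $|y|<L/2$, and has derivatives that are bounded independently of $L$. Let $\tilde e_j$ and $\tilde u(0)-\Phi$ be the periodic extensions of $\chi e_j$ and $\chi(u(0)-\Phi)$, and let $\tilde u$ be the solution on $\mathcal D_L$ driven by $\sum_j\tilde e_j\beta_j$. This noise satisfies (HW) with a constant that does not depend on $L$, and $\dist(\tilde u(0))^2\le K\mu\eta$.

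Let $\mu_0$ be the constant from Theorem \ref{thm:main}. For small $\mu$ that theorem applies to $\tilde u$ with $\tilde\eta=\eta/(4K_0^2)$. By \eqref{eq:phase} and \eqref{eq:position}, $\tilde u$ satisfies the desired bounds with $\frac12\sqrt\eta$ in place of $\sqrt\eta$, outside an event of probability at most
\begin{equation}\label{eq:exc}
2K_2^{d-1}R^{\,d-\mu_0/(4K_0^2\mu)}.
\end{equation}

It remains to compare $u$ with $\tilde u$. Let $\tau$ be the minimum of $T$ and the exit time $t_{\rm st}(\tilde\eta)$ of $\tilde u$. Subtract the two mild formulations on $\R^d$, insert $\mathbf 1_{r<\tau}$ in both time integrals, and call the resulting field $v$. Then $v=u-\tilde u$ on $[0,\tau]$. Since $\tilde u$ is bounded up to time $\tau$, the initial value and the integrands satisfy
\begin{align*}
|v(0)|+|\nabla v(0)|&\le K\sqrt\eta\,\mathbf 1_{|y|\ge L/4},\\
\mathbf 1_{r<\tau}\big|f(u)-f(\tilde u)+\sigma^2(h(u)-h(\tilde u))\big|&\le K|v|,\\
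\mathbf 1_{r<\tau}\,\sigma\Big(\sum_j|g(u)e_j-g(\tilde u)\tilde e_j|^2\Big)^{1/2}&\le K|v|+K\sqrt\eta\,\mathbf 1_{|y|\ge L/4}.
\end{align*}
Fix $p>4(d+1)$ and consider the finite quantity $\mathsf m(t)=\sup_{x,y}e^{-|y|}\|v(x,y,t)\|_{L^p(\Omega)}$. We have $\mathbf 1_{|y|\ge L/4}\le e^{|y|-L/4}$ and $e^{t\Delta}e^{|y|}\le Ke^{Kt}e^{|y|}$. The Burkholder--Davis--Gundy and Minkowski inequalities therefore give
\[
\mathsf m(t)^2\le K\eta e^{Kt-L/2}+K\int_0^te^{K(t-r)}\mathsf m(r)^2\,\dd r,
\]
and hence $\mathsf m(t)\le K\sqrt\eta\,e^{Kt-L/4}$.

We insert this bound into the integrands and use the $L^1$-bounds for increments of the heat kernel from the proof of Lemma \ref{lem:noise}, now with the weight $e^{|y|}$. For two points of the window $\{|x|,|y|\le R,\ t\le T\}$ at distance $\varrho\le1$, the increment of $v$ then has $L^p(\Omega)$-norm at most $K\sqrt\eta\,e^{KR-L/4}\varrho^{1/4}$. Applying Kolmogorov's continuity criterion on at most $KR^{d+1}$ unit cubes, we obtain
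\[
\mathbb E\sup_{|x|,|y|\le R,\ t\le T}|v(x,y,t)|\le KR^{d+1}\sqrt\eta\,e^{KR-L/4}.
\]
These constants do not depend on $K_2$, so we can fix $K_2$ to make the right side at most $\sqrt\eta/(2R)$. By Markov's inequality, $|v|\le\frac12\sqrt\eta$ holds in the window outside an event of probability at most $1/R$. Finally, we take $\mu$ so small that \eqref{eq:exc} is at most $1/R$ for all $R\ge2$.
\end{proof}

\end{document}
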